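\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Constrained Reductions of the 2D Dispersionless Toda Hierarchy from a Single Identity.}

\vspace{5mm}

{\bf Abstract}
\end{center}

\begin{quote}
A short proof is given of the theorem of Harnad, Loutsenko and Yermolayeva that the string equation is necessary and sufficient for the logarithmic ansatz of Laplacian growth to carry $2n+4$ commuting flows on a phase space of dimension $2n+5$. The form $dz\wedge d\bar z$ is computed by multiplying out the ansatz. Consistency, commutativity, the Hamiltonian structure and the converse are then read off by linear algebra. The rational and polynomial reductions are also obtained.
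\end{quote}

\section{Introduction.}

The subject of this paper is the finite-dimensional reductions of the 2D dispersionless Toda hierarchy (2dToda) that arise in interface dynamics.

In Laplacian growth, a plane curve moves with normal velocity proportional to the gradient of the Green function of its exterior. Let $z(w,x)$ map $|w|>1$ conformally onto that exterior at time $x$, and let $\bar z$ be its reflection in the unit circle. In suitable units the motion is given by the Galin-Polubarinova equation
\begin{equation}\label{string}
w\left(\partial_w z\,\partial_x\bar z-\partial_x z\,\partial_w\bar z\right)=1 .
\end{equation}
This equation conserves the harmonic moments \cite{R}. It was identified in \cite{MWZ,WZ} with the string equation of the 2dToda hierarchy, whose times are those moments. It has solutions in which $z$ is a linear function plus a finite sum of logarithms, and integrals of motion for such solutions appear in \cite{MD}.

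Harnad, Loutsenko and Yermolayeva \cite{HLY} attached a Lax flow to each singularity of the logarithmic ansatz. Their main result (Proposition 4 there, completed by Propositions 5 and 6) is that these flows preserve the ansatz and commute precisely when the string equation holds, and that they are linear in explicit canonical variables. Their proof has three separate parts. Consistency comes from following the poles of each Lax bracket, commutativity from differentiating contour integrals, and necessity from a second pole analysis and the Jacobi identity. It is taken for granted that the string equation can be solved for the $x$-derivatives and that the new variables are coordinates.

Another route to the flows is Krichever's construction of algebraic orbits of the Whitham hierarchy \cite{K}, applied to Laplacian growth in \cite{KMWZ,KMZ}. There one defines the times by residues, inverts them, and proves that derivatives of a generating function are regular at the critical points of the map. For polynomial maps of the disk, invertibility follows from a resultant formula for the Jacobian \cite{KT,G}.

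Here these arguments are replaced by one algebraic identity, Lemma \ref{main}. Its proof rests on the observation that $dz\wedge d\bar z$ is bilinear, so that it suffices to take one term from $z$ and one from $\bar z$. Sufficiency then follows from Cramer's rule, and necessity from the existence of an eigenvector. The two assumptions just mentioned are proved along the way, and no result from the literature is needed.

Encoding a dispersionless hierarchy in a two-form is a standard idea, due to Krichever \cite{K} and to Takasaki and Takebe \cite{TT}. The linearizing variables and the passage from logarithms to poles are taken from \cite{HLY}. What we add is the term-by-term computation of the form on the whole parameter space, before any equation is imposed, and the short deduction of both directions of the theorem from it.

\section{Lax flows and string equation.}

As in \cite{HLY}, barred and unbarred quantities are treated as independent. With the bracket
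$$
\{f,g\}=w\left(\partial_w f\,\partial_x g-\partial_x f\,\partial_w g\right),
$$
the string equation (\ref{string}) reads $\{z,\bar z\}=1$.

A reduction consists of functions $z,\bar z$ and evolution functions $G_1,\dots,G_K$, all depending on $w$ and on a point of a parameter space $\cM\subset{\mathbb C}^{K+1}$. Its Lax equations are
\begin{equation}\label{lax}
\partial_{\theta_\alpha}z=\{G_\alpha,z\},\qquad
\partial_{\theta_\alpha}\bar z=\{G_\alpha,\bar z\},\qquad \alpha=1,\dots,K .
\end{equation}
A {\it solution} of (\ref{string}) is a curve $x\mapsto\cM$ satisfying it. A {\it joint solution} of (\ref{lax}) is a map $(x,\theta)\mapsto\cM$ satisfying all these equations. Solutions are holomorphic, or smooth in real variables, on connected domains. Branches of logarithms are chosen locally; their differentials do not depend on the choice.

Let $d$ act on $w$ and on the parameters, and put
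$$
\omega=dz\wedge d\bar z,\qquad\mbox{that is,}\qquad \omega(A,B)=(Az)(B\bar z)-(Bz)(A\bar z).
$$
Tangent vectors to $\cM$, such as $\partial_x$, act at fixed $w$. Thus $\{z,\bar z\}=w\,\omega(\partial_w,\partial_x)$. For any tangent vector $\delta$, expanding both sides gives Cramer's rule
\begin{equation}\label{cramer}
\omega(\partial_w,\partial_x)\,\delta f=\omega(\partial_w,\delta)\,\partial_x f-\omega(\partial_x,\delta)\,\partial_w f,
\qquad f=z,\ \bar z .
\end{equation}

\section{Reductions constrained by the string equation.}

\subsection{Logarithmic flows.}

Fix nonzero constants $a_j,\bar a_j$, $j=1,\dots,n+1$, with $\sum a_j=\sum\bar a_j=0$, and let
\begin{equation}\label{zlog}
z=rw+u+\sum_j a_j\log(w_j-w),\qquad
\bar z=\frac rw+\bar u+\sum_j\bar a_j\log\Big(\bar w_j-\frac1w\Big).
\end{equation}
The space $\cM$ of the $2n+5$ parameters $r,u,\bar u,w_j,\bar w_j$ is defined by the conditions, implicit in \cite{HLY}, that $r\ne0$ and that the points $0,\infty,w_j,1/\bar w_j$ are distinct. The evolution functions are
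$$
\begin{aligned}
\cH_0&=rw+\tfrac12u, & \cH_j&=\log(w_j-w)+\tfrac12\log(r/w_j),\\
\bar\cH_0&=r/w+\tfrac12\bar u, & \bar\cH_j&=\log(\bar w_j-1/w)+\tfrac12\log(r/\bar w_j).
\end{aligned}
$$
With $L_{jk}=\log\big(1-1/(w_j\bar w_k)\big)$, define the following functions on $\cM$:
\begin{equation}\label{vars}
\begin{aligned}
I_0&=\bar u+\sum_k\bar a_k\log\bar w_k, &
I_j&=a_j\Big(I_0+\frac r{w_j}+\sum_k\bar a_kL_{jk}\Big),\\
\bar I_0&=u+\sum_j a_j\log w_j, &
\bar I_k&=\bar a_k\Big(\bar I_0+\frac r{\bar w_k}+\sum_j a_jL_{jk}\Big),
\end{aligned}
\end{equation}
\begin{equation}\label{Q}
Q=r^2-\sum_j\Big(\frac{a_jr}{w_j}+\frac{\bar a_jr}{\bar w_j}\Big)-\sum_{j,k}a_j\bar a_kL_{jk}.
\end{equation}
These are the variables of \cite{HLY}. Indeed, $I_j=a_j\bar z|_{w=w_j}$, $\bar I_k=\bar a_kz|_{w=1/\bar w_k}$, and
\begin{equation}\label{Q2}
Q=r^2-\frac12\sum_{j\ge1}\Big(\frac{a_jr}{w_j}+\frac{\bar a_jr}{\bar w_j}+I_j+\bar I_j\Big).
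\end{equation}

Let $(G_\alpha,T_\alpha,\theta_\alpha)$ run through the $K=2n+4$ triples
\begin{equation}\label{triples}
(\cH_j,\ I_j,\ \tau_j),\qquad(\bar\cH_j,\ -\bar I_j,\ \bar\tau_j),\qquad j=0,\dots,n+1 .
\end{equation}
Denote by $\cM_0$ the subset of $\cM$ on which $Q,T_1,\dots,T_K$ have nonzero Jacobian, and hence are local coordinates.

\begin{proposition}\label{thm}
The following hold for the logarithmic reduction.
\begin{enumerate}
\item[(a)] {\rm Phase space.} The set $\cM_0$ is open and dense in $\cM$. The string equation is equivalent to
\begin{equation}\label{lin}
\partial_xQ=1,\qquad\partial_xT_\alpha=0 .
\end{equation}
It has exactly one local solution for each initial value in $\cM_0$, and none for other initial values. The reduced phase space therefore has dimension $K+1$.
\item[(b)] {\rm Sufficiency.} Every solution of the string equation extends, locally and uniquely, to a joint solution of (\ref{lax}). The $K$ flows preserve the string equation and commute: they are the coordinate vector fields $\partial/\partial T_\alpha$.
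\item[(c)] {\rm Necessity.} On every joint solution of (\ref{lax}), the bracket $q=\{z,\bar z\}$ is independent of $w$, $x$ and $\theta$. If the solution is not constant and meets $\cM_0$, then $q\ne0$.
\end{enumerate}
\end{proposition}

Remark: A common rescaling of $x$ and $\theta$ preserves (\ref{lax}) and turns any $q\ne0$ into $1$. Necessity can hold only up to this scaling, which is also its meaning in \cite{HLY}. Some proviso in (c) is needed, since constant maps solve (\ref{lax}) with $q=0$. The proviso is automatic when the solution sweeps out an open subset of $\cM$.

\medskip

The proof depends on the following identity.

\begin{lemma}\label{main}
Identically in $w$ and the parameters,
\begin{equation}\label{id}
\omega=d\log w\wedge dQ+\sum_\alpha dG_\alpha\wedge dT_\alpha .
\end{equation}
\end{lemma}

{\it Proof}: For any two functions $s,\bar s$ we have
$$
\begin{aligned}
ds\wedge d\bar s&=d\Big(\tfrac12\log\frac s{\bar s}\Big)\wedge d(s\bar s),\\
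d\log(1-s)\wedge d\bar s&=d\Big(\log(1-s)-\tfrac12\log\frac s{\bar s}\Big)\wedge d(s\bar s),\\
d\log(1-s)\wedge d\log(1-\bar s)&=d\Big(\log\frac{1-s}{1-\bar s}-\tfrac12\log\frac s{\bar s}\Big)\wedge d\log(1-s\bar s).
\end{aligned}
$$
Indeed, $dF\wedge d(s\bar s)=(s\partial_sF-\bar s\partial_{\bar s}F)\,ds\wedge d\bar s$ for any $F(s,\bar s)$. This gives the first line at once, and reduces the other two to
$$
1+\frac s{1-s}=\frac1{1-s},\qquad
1+\frac s{1-s}+\frac{\bar s}{1-\bar s}=\frac{1-s\bar s}{(1-s)(1-\bar s)} .
$$
(The third line is a form of the classical Steinberg relation $d\log f\wedge d\log(1-f)=0$, with $f=(1-s)/(1-s\bar s)$.)

Put $s_j=w/w_j$ and $\bar s_k=1/(w\bar w_k)$. Then $z=\bar I_0+Z$ and $\bar z=I_0+\bar Z$, where
$$
Z=rw+\sum_ja_j\log(1-s_j),\qquad \bar Z=\frac rw+\sum_k\bar a_k\log(1-\bar s_k).
$$
Also $\cH_j=\log(1-s_j)+\frac12\log(rw_j)$ and $\bar\cH_k=\log(1-\bar s_k)+\frac12\log(r\bar w_k)$.

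Take $s$ to be $rw$ or $s_j$, and $\bar s$ to be $r/w$ or $\bar s_k$. In each case $s\bar s$ is independent of $w$. With $\lambda=d\log w$, the three identities, the second used in both orders, become
$$
\begin{aligned}
d(rw)\wedge d(r/w)&=\lambda\wedge d(r^2),\\
d\log(1-s_j)\wedge d(r/w)&=(d\cH_j-\lambda)\wedge d(r/w_j),\\
d(rw)\wedge d\log(1-\bar s_k)&=(-d\bar\cH_k-\lambda)\wedge d(r/\bar w_k),\\
d\log(1-s_j)\wedge d\log(1-\bar s_k)&=(d\cH_j-d\bar\cH_k-\lambda)\wedge dL_{jk}.
\end{aligned}
$$
Their sum with weights $1,\ a_j,\ \bar a_k,\ a_j\bar a_k$ is $dZ\wedge d\bar Z$. The remaining part of $\omega$ is
$$
\begin{aligned}
\omega-dZ\wedge d\bar Z&=d\big(Z+\tfrac12\bar I_0\big)\wedge dI_0-d\big(\bar Z+\tfrac12I_0\big)\wedge d\bar I_0\\
&=\Big(d\cH_0+\sum_ja_j\,d\cH_j\Big)\wedge dI_0-\Big(d\bar\cH_0+\sum_k\bar a_k\,d\bar\cH_k\Big)\wedge d\bar I_0 ,
\end{aligned}
$$
where $\sum a_j=\sum\bar a_k=0$ has removed the terms in $\log r$. Now add the two parts. By (\ref{vars}) and (\ref{Q}), the forms multiplying $\lambda$, $d\cH_j$ and $-d\bar\cH_k$ are $dQ$, $dI_j$ and $d\bar I_k$, for $j,k\ge0$. This is (\ref{id}). \hfill$\square$

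\medskip

{\it Proof of Proposition \ref{thm}}:

\smallskip

1. {\it The string equation}. Put $g_\alpha=w\,\partial_wG_\alpha$. Evaluating (\ref{id}) on $(\partial_w,\delta)$ gives
\begin{equation}\label{wdelta}
w\,\omega(\partial_w,\delta)=\delta Q+\sum_\alpha g_\alpha\,\delta T_\alpha .
\end{equation}
The functions $g_\alpha$ are $rw$, $-r/w$, $w/(w-w_j)$ and $1/(w\bar w_j-1)$. Their poles are distinct, so $1,g_1,\dots,g_K$ are linearly independent. For $\delta=\partial_x$ the left side of (\ref{wdelta}) is $\{z,\bar z\}$. Hence the string equation is equivalent to (\ref{lin}).

\smallskip

2. {\it Consistency and commutativity}. Let $\delta$ be any tangent vector to $\cM$ at a point of a solution of the string equation. Since $\partial_xT_\alpha=0$, (\ref{id}) gives $\omega(\partial_x,\delta)=\sum_\alpha\partial_xG_\alpha\,\delta T_\alpha$. Substituting this and (\ref{wdelta}) into $w$ times (\ref{cramer}), we find
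\begin{equation}\label{key}
\delta f=\delta Q\,\partial_xf+\sum_\alpha\delta T_\alpha\,\{G_\alpha,f\},\qquad f=z,\ \bar z .
\end{equation}

If $\delta Q$ and all $\delta T_\alpha$ vanish, then $\delta z=\delta\bar z=0$. This forces $\delta=0$, because
$$
\delta z=w\,\delta r+\delta u+\sum_j\frac{a_j\,\delta w_j}{w_j-w},
$$
and similarly for $\bar z$. So every solution lies in $\cM_0$. There, by (\ref{lin}), the solutions are exactly the coordinate lines of $Q$.

Extend a given solution by setting $Q=x+{\rm const}$ and $T_\alpha=\theta_\alpha+{\rm const}$. The string equation holds for every $\theta$, by (\ref{lin}). Equation (\ref{key}) with $\delta=\partial/\partial T_\alpha$ is then the Lax equation (\ref{lax}). Being coordinate vector fields, the flows commute.

\smallskip

3. {\it Necessity}. Take a joint solution. At a fixed point $(x,\theta)$, let $V$ be the span of $1,g_1,\dots,g_K$. By (\ref{lax}),
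$$
w\,\omega(\partial_w,\partial_x)=q,\qquad
w\,\omega(\partial_w,\partial_{\theta_\alpha})=w\big(\partial_wz\,\{G_\alpha,\bar z\}-\partial_w\bar z\,\{G_\alpha,z\}\big)=q\,g_\alpha .
$$
The left sides belong to $V$ by (\ref{wdelta}), so $qV\subset V$. Multiplication by $q$ therefore has an eigenvector: $qg=cg$ for a number $c$ and a nonzero rational function $g$. Thus $q=c$ is independent of $w$.

Comparing coefficients with (\ref{wdelta}) now gives, along the solution,
$$
dQ=q\,dx,\qquad dT_\alpha=q\,d\theta_\alpha .
$$
Applying $d$ yields $dq\wedge dx=dq\wedge d\theta_\alpha=0$, so $q$ is constant. If $q=0$, then $Q$ and all $T_\alpha$ are constant, and so is the solution if it meets $\cM_0$. This proves (c). If the string equation holds at $\theta=0$, then $q=1$ throughout, and the same equations give the uniqueness in (b).

\smallskip

4. {\it Density of $\cM_0$}. Use $\bar I_0,I_0$ as parameters in place of $u,\bar u$. It remains to consider the Jacobian matrix of $(Q,I_j,\bar I_j)$ with respect to $(r,w_j,\bar w_j)$, $j\ge1$. By (\ref{vars}) and (\ref{Q}), this matrix divided by $r$ tends, as $r\to\infty$, to a triangular matrix with diagonal entries $2$, $-a_j/w_j^2$, $-\bar a_j/\bar w_j^2$. The Jacobian is thus a nonzero rational function of the parameters, and $\cM_0$ is open and dense. \hfill$\square$

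\subsection{Rational reductions.}\label{rational}

Besides (\ref{id}), the proof of Proposition \ref{thm} used only three facts about the ansatz:
\begin{enumerate}
\item[(i)] $1,g_1,\dots,g_K$ are linearly independent rational functions of $w$;
\item[(ii)] $\delta z=\delta\bar z=0$ implies $\delta=0$;
\item[(iii)] the Jacobian of $(Q,T_1,\dots,T_K)$ is a nonzero rational function.
\end{enumerate}
We verify these, and (\ref{id}), for
\begin{equation}\label{zrat}
z=rw+u+\sum_{j=1}^n\frac{u_j}{w-w_j},\qquad
\bar z=\frac rw+\bar u+\sum_{j=1}^n\frac{\bar u_j}{1/w-\bar w_j}.
\end{equation}
Here $r,u_j,\bar u_j\ne0$ and the points $0,\infty,w_j,1/\bar w_j$ are distinct. Following \cite{HLY}, put
$$
\begin{aligned}
h_0&=rw+\tfrac12u, & I_0&=\bar z|_{w=\infty},\\
h_{2j-1}&=\frac{u_j}{w-w_j}+\frac{u_j}{2w_j}, & I_{2j-1}&=\bar z|_{w=w_j},\\
h_{2j}&=\log(w_j-w)+\tfrac12\log(r/w_j), & I_{2j}&=-u_j\,\partial_w\bar z|_{w=w_j}.
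\end{aligned}
$$
The functions $\bar h_j,\bar I_j$ are obtained by exchanging barred and unbarred quantities, and $w$ with $1/w$. (This agrees with the definition in \cite{HLY}; the expanded formula for $\bar h_{2j-1}$ there has a misprinted sign.) Finally, let
$$
Q=r^2-\frac12\sum_{j=1}^n\Big(\frac{ru_j}{w_j^2}+\frac{r\bar u_j}{\bar w_j^2}+I_{2j}+\bar I_{2j}\Big).
$$

\begin{proposition}\label{rat}
Proposition \ref{thm} holds for (\ref{zrat}), with $K=4n+2$ and the triples $(h_j,I_j,\tau_j)$, $(\bar h_j,-\bar I_j,\bar\tau_j)$, $j=0,\dots,2n$.
\end{proposition}

{\it Proof}: Apply Lemma \ref{main} with $2n$ logarithms in $z$, having amplitudes $1/\epsilon$ at $w_j$ and $-1/\epsilon$ at $w_j+\epsilon u_j$, and likewise in $\bar z$. Let $(\cH,I)$ and $(\cH',I')$ belong to the two points of one pair. Their contribution to (\ref{id}) is
$$
d\cH\wedge dI+d\cH'\wedge dI'=d\Big(\frac{\cH-\cH'}\epsilon\Big)\wedge d(\epsilon I)+d\cH'\wedge d(I+I').
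$$
The four functions on the right extend holomorphically to $\epsilon=0$, with values $h_{2j-1}$, $I_{2j-1}$, $h_{2j}$, $I_{2j}$. The barred pairs behave in the same way. The functions $z,\bar z,I_0,\bar I_0$ and, by (\ref{Q2}), $Q$ also extend holomorphically to their rational counterparts. Setting $\epsilon=0$ gives (\ref{id}) for (\ref{zrat}).

Facts (i) and (ii) follow from the uniqueness of partial fractions, since $u_j,\bar u_j\ne0$. For (iii), argue as in step 4. The leading terms in $r$ of $Q$, $I_{2j}$, $I_{2j-1}$ are $r^2$, $ru_j/w_j^2$, $r/w_j$, and similarly for the barred variables. The limiting matrix with respect to $r,u_j,\bar u_j,w_j,\bar w_j$ is therefore triangular with nonzero diagonal. \hfill$\square$

\medskip

The polynomial case is treated in the Appendix.

\section{Poisson structure of the reductions.}

In both the logarithmic and the rational case, define a Poisson bracket on $\cM_0$ by
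$$
\{F,F'\}_p=\sum_{j\ge0}\Big(\frac{\partial F}{\partial I_j}\frac{\partial F'}{\partial\bar I_j}-\frac{\partial F}{\partial\bar I_j}\frac{\partial F'}{\partial I_j}\Big).
$$
Then $Q$ is a Casimir function and $\{I_j,\bar I_k\}_p=\delta_{jk}$.

\begin{corollary}
The reduced flows are Hamiltonian, with $\partial_{\tau_j}F=\{F,\bar I_j\}_p$ and $\partial_{\bar\tau_j}F=\{F,I_j\}_p$. Up to additive constants, the solutions are given by
$$
Q=x,\qquad I_j=\tau_j,\qquad\bar I_j=-\bar\tau_j .
$$
\end{corollary}

{\it Proof}: By Propositions \ref{thm} and \ref{rat}, $\partial_x=\partial/\partial Q$, $\partial_{\tau_j}=\partial/\partial I_j$ and $\partial_{\bar\tau_j}=-\partial/\partial\bar I_j$. \hfill$\square$

\section{Conclusions.}

The consistency of the logarithmic and rational reductions, their linearization and the necessity of the string equation all follow from (\ref{id}). Together with the Appendix, this recovers Propositions 1--7 of \cite{HLY} and their corollaries. It also identifies the admissible initial data as exactly the points of $\cM_0$. The separate results of \cite{HLY} on the ordinary Toda flows of rational functions, including the 1dToda brackets, have not been considered.

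\section*{Appendix: Polynomial reductions.}

Let
$$
z=rw+\sum_{i=0}^Nu_iw^{-i},\qquad\bar z=\frac rw+\sum_{i=0}^N\bar u_iw^i,\qquad r\ne0 .
$$
Subscripts $+,0,-$ denote the parts of a Laurent series of positive, zero and negative degree in $w$. For $1\le k\le N+1$ put
$$
\begin{aligned}
H_k&=(z^k)_++\tfrac12(z^k)_0, & M_k&=\tfrac1k\big(\bar z\,z^{-k}\,w\partial_wz\big)_0,\\
\bar H_k&=(\bar z^k)_-+\tfrac12(\bar z^k)_0, & \bar M_k&=\tfrac1k\big(z\,\bar z^{-k}\,w\partial_w\bar z\big)_0,
\end{aligned}
$$
where $z^{-k}$ is expanded at $w=\infty$ and $\bar z^{-k}$ at $w=0$. Let $Q=(\bar z\,w\partial_wz)_0=-(z\,w\partial_w\bar z)_0$.

\begin{proposition}
Proposition \ref{thm} holds for the polynomial reduction, with $K=2N+2$ and the triples $(H_k,M_k,t_k)$, $(\bar H_k,\bar M_k,\bar t_k)$.
\end{proposition}

{\it Proof}: We obtain (\ref{id}) by the usual splitting of Laurent series \cite{TT}. Use $1/z$ as a local coordinate at $w=\infty$ and $\bar z^{-1}$ at $w=0$. The definitions of $M_k,\bar M_k,Q$ are the formulas for the Laurent coefficients in
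$$
\bar z=\sum_{k=1}^{N+1}kM_kz^{k-1}+\frac Qz+O(z^{-2}),\qquad
z=-\sum_{k=1}^{N+1}k\bar M_k\bar z^{k-1}+\frac Q{\bar z}+O(\bar z^{-2}).
$$
Write forms in the basis consisting of $d\log w$ and the differentials of the parameters, so that $d$ preserves the degree in $w$. The two expansions give
$$
\begin{aligned}
\omega&=\sum_kd(z^k)\wedge dM_k+(d\log w+d\log r)\wedge dQ+O(w^{-1}), & w&\to\infty,\\
\omega&=\sum_kd(\bar z^k)\wedge d\bar M_k+(d\log w-d\log r)\wedge dQ+O(w), & w&\to0 .
\end{aligned}
$$
The form $\omega$ is a Laurent polynomial in $w$. Take its positive part from the first line, its negative part from the second, and its part of degree zero from their average. The result is (\ref{id}).

It remains to check the three facts of Section \ref{rational}. Fact (i) holds because $w\partial_wH_k$ is a polynomial in $w$ of exact degree $k$, and $w\partial_w\bar H_k$ is one in $1/w$. Fact (ii) is immediate. For (iii), at a point where all $u_i,\bar u_i$ vanish we have
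$$
dQ=2r\,dr,\qquad k\,dM_k=r^{1-k}d\bar u_{k-1},\qquad k\,d\bar M_k=-r^{1-k}du_{k-1},
$$
and these differentials are independent. \hfill$\square$

\end{document}
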